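\documentclass[english]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Cr{{\mathrm{Cr}}}
\newcommand\Bir{{\mathrm{Bir}}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\PGL{{\mathrm{PGL}}}
\newcommand\PSL{{\mathrm{PSL}}}
\newcommand\Ad{{\mathrm{Ad}}}
\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{{\mathbb P}}
\newcommand\Ga{{\mathbb G}_{\mathrm a}}
\newcommand\Gm{{\mathbb G}_{\mathrm m}}
\newcommand\g{{\mathfrak g}}
\newcommand\OO{{\mathcal O}}
\newcommand\HH{{\mathcal H}}
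\renewcommand\k{{\mathrm{k}}}

\title{Ind-groups and the abstract structure of the Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07, 14L30, 20G15}

\begin{document}

\begin{abstract}
For $n\ge 2$, the Cremona group $\Cr_n(\k)$ is known to have no ind-group structure compatible with its algebraic families. We prove that, over an uncountable field, it is not even isomorphic as an abstract group to a subgroup of an ind-group.

We then treat an arbitrary variety $X$ over an uncountable algebraically closed field of characteristic zero: the abstract group $\Bir(X)$ underlies an ind-group if and only if it has finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

In 1966, Shafarevich \cite{Sha} asked whether the birational transformations of an algebraic variety always form, in a universal way, an algebraic group of possibly infinite dimension, that is, an \emph{ind-group}.

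Blanc and Furter \cite[Theorem 1]{BF} gave a negative answer for the Cremona group $\Cr_n(\k)=\Bir(\p^n_\k)$, $n\ge 2$. They proved that it has no structure of ind-variety for which the morphisms from varieties are the algebraic families of birational maps. They also showed that the Zariski topology of $\Cr_n(\k)$ is not that of an ind-variety, if $\k$ is algebraically closed. Fong and Urech \cite{FU} recently extended this topological obstruction to ruled varieties, and settled the case of surfaces.

These results concern structures which respect the families or the topology. They leave open whether $\Cr_n(\k)$ has some other ind-group structure, and whether it can be enlarged to an ind-group. Particular ind-groups have been excluded: $\Cr_2(\C)$ is not linear \cite{CD,Cor}, and Regeta \cite[Proposition 5.1]{Reg} proved that $\Cr_n(\C)$ is not isomorphic to the automorphism group of a connected affine variety.\\

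Our first result excludes all ind-groups at once. They need not be affine or connected, and their ground field need not be related to $\k$. Homomorphisms and isomorphisms in the three theorems below are those of \emph{abstract} groups.

\begin{theorem}\label{ThmCremona}
Let $\k$ be an infinite field, let $n\ge 2$, and let $\varphi\colon\Cr_n(\k)\to G$ be a homomorphism to an ind-group. Assume that $\k$ is uncountable, or that $\varphi(\PGL(n+1,\k))$ is contained in a finite-dimensional subvariety of $G$. Then $\varphi$ is trivial on $\PGL(n+1,\k)$.
\end{theorem}

A countable group is an ind-group of dimension $0$. Hence \emph{$\Cr_n(\k)$ embeds into an ind-group if and only if $\k$ is countable}. The second alternative recovers \cite[Theorem 1]{BF} over every algebraically closed field, since a structure representing the families would be an ind-group structure, with $\PGL(n+1,\k)$ as an algebraic subgroup.

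We deduce that every homomorphism from $\Cr_2(\C)$ to an ind-group is trivial (Corollary~\ref{Cor:Plane}). This does not extend to $n\ge 3$, where $\Cr_n(\C)$ surjects onto $\Z/2\Z$ \cite{BLZ}.\\

The obstruction lies in a solvable subgroup, which is present for every ruled variety.

\begin{theorem}\label{ThmRuled}
Let $Y$ be an irreducible variety of positive dimension over an uncountable algebraically closed field.
\begin{enumerate}
\item The group $\Bir(Y\times\p^1)$ is not isomorphic to an ind-group.
\item If $\Bir(Y)$ is infinite, then $\Bir(Y\times \p^1)$ is not isomorphic to a subgroup of an ind-group. The converse holds when $Y$ is not uniruled.
\end{enumerate}
\end{theorem}

Shafarevich's question was asked for arbitrary varieties. In characteristic zero we answer it for all of them, again with no compatibility assumption. We write $\Bir(X)^0$ for the neutral component of $\Bir(X)$ in the Zariski topology.

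\begin{theorem}\label{ThmAll}
Let $X$ be an irreducible variety over an uncountable algebraically closed field of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $\Bir(X)$ is isomorphic to an ind-group over some algebraically closed field of characteristic zero;
\item $\Bir(X)^0$ is an algebraic group, i.e.\ $\Bir(X)$ has finite dimension;
\item $X$ is a rational curve, or $\Bir(X)^0$ is a $($possibly trivial$)$ abelian variety.
\end{enumerate}
\end{theorem}

The difficult case is that of varieties which are uniruled but not ruled, such as smooth cubic threefolds. Their groups may have infinite dimension without containing any linear algebraic group of positive dimension. We do not know whether Theorem~\ref{ThmAll} holds in positive characteristic for non-ruled varieties of dimension $\ge3$ (see Remark~\ref{Rem:Charp}).\\

Theorems~\ref{ThmCremona} and~\ref{ThmRuled} are proved in Section~\ref{Sec:Affine}, by recovering a field from an affine group, in the spirit of Borel and Tits \cite{BT}. Section~\ref{Sec:OnePar} gives two commutation criteria in ind-groups. The first adapts to arbitrary ind-groups the method used by Perepechko \cite{Per} for automorphism groups of affine varieties. Section~\ref{Sec:All} combines these criteria with the work of Regeta, Urech and van Santen \cite{RUSa,RUSb} to prove Theorem~\ref{ThmAll}. The use of uncountability and of centralisers to control an abstract isomorphism follows \cite{CRX,RUSb}.

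\section{Preliminaries on ind-groups}\label{Sec:Ind}

Ind-groups will be defined over an algebraically closed field $K$. Varieties are reduced, separated and of finite type. Finite sets count as countable.

\subsection{Definitions}

\begin{definition}
An \emph{ind-group} is a group $G$, written as the union of $K$-varieties $e\in G_1\subseteq G_2\subseteq\cdots$, each closed in the next, such that for each $d$ the product and the inverse restrict to morphisms $G_d\times G_d\to G_{d'}$ and $G_d\to G_{d'}$, for some $d'$.

A subset of $G$ is \emph{bounded} if it lies in some $G_d$, and \emph{closed} if it meets each $G_d$ in a closed set. A \emph{morphism} from a variety to $G$ is a morphism to some $G_d$.
\end{definition}

We refer to \cite{FK} for the general theory. Closed subgroups are ind-groups, and centralisers are closed. The closure of a subgroup is a subgroup, which is commutative if the first one is.

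\subsection{The neutral component and the tangent space}\label{SubSec:Neutral}

Let $G^\circ$ be the union of the irreducible closed subvarieties of the $G_d$ which contain $e$. It is a normal subgroup, and each irreducible component of each $G_d$ lies in a single coset. Therefore \emph{a bounded set meets only finitely many cosets of $G^\circ$, and $G/G^\circ$ is countable}. Moreover, $G^\circ\cap G_d$ is open and closed in $G_d$.

A \emph{based curve} is a morphism from a smooth irreducible curve to $G$ whose image contains $e$. The images of the based curves cover $G^\circ$.

The tangent space of $G$ is $\g=\bigcup_d T_eG_d$. It is non-zero if $G$ contains an infinite bounded set, as one sees by translating a curve to $e$. The differential of the product at $(e,e)$ is the addition of $\g$.

Conjugation gives a linear action $\Ad$ of $G$ on $\g$. Differentiating the conjugation map $G_d\times G_d\to G_{d'}$ along the second factor shows that, for each $v\in\g$ and each morphism $\gamma\colon Z\to G$, \emph{the map $z\mapsto \Ad(\gamma(z))v$ is a morphism from $Z$ to a finite-dimensional subspace of $\g$}.

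\subsection{Invertible functions}\label{SubSec:Units}

We will use two theorems of Rosenlicht \cite{Ros}. Let $Z,Z'$ be irreducible $K$-varieties. Then the group $\OO(Z)^*/K^*$ is finitely generated, and every element of $\OO(Z\times Z')^*$ is the product of an element of $\OO(Z)^*$ and an element of $\OO(Z')^*$.

\section{A solvable subgroup, and the proofs of Theorems~\ref{ThmCremona} and~\ref{ThmRuled}}\label{Sec:Affine}

No assumption on the characteristics is made in this section.

\subsection{The semilinear affine group}

Let $F$ be a field and let $\Delta$ be a group of automorphisms of $F$. The group $\Lambda=(F\rtimes F^*)\rtimes\Delta$ is generated by $\Delta$, by the translations $\tau_b\colon y\mapsto y+b$ and by the homotheties $\mu_a\colon y\mapsto ay$. We have
\[
\mu_a\tau_b\mu_a^{-1}=\tau_{ab},\qquad \sigma\mu_a\sigma^{-1}=\mu_{\sigma(a)}\qquad (a\in F^*,\ b\in F,\ \sigma\in\Delta).
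\]
When $F=\k(Y)$ and $\Delta\subseteq\Bir(Y)=\Aut_\k(F)$, the group $\Lambda$ is a subgroup of $\Bir(Y\times\p^1)$.

\begin{proposition}\label{Prop:Character}
Let $\varphi\colon\Lambda\to G$ be a homomorphism to an ind-group. Assume that $\varphi(\tau_1)\ne e$, and that some bounded set contains $\varphi(\tau_b)$ for infinitely many $b\in F$. Let $T$ be the closure of $\{\varphi(\mu_a)\mid a\in F^*\}$.

There exist a field extension $K\subseteq K'$, an embedding of fields $\iota\colon F\to K'$ and a group homomorphism $\chi\colon T\to K'^*$ such that:
\begin{enumerate}
\item $\chi(\varphi(\mu_a))=\iota(a)$ for each $a\in F^*$;
\item if $Z$ is an irreducible variety and $\gamma\colon Z\to T$ is a morphism whose image contains $e$, then $\chi\circ\gamma$ takes values in $K^*$ and belongs to $\OO(Z)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The non-trivial translations are all conjugate, so $b\mapsto\varphi(\tau_b)$ is injective. The closure $A$ of its image is thus a commutative ind-group whose tangent space $\mathfrak a$ is non-zero. The set of $g\in G$ with $gAg^{-1}\subseteq A$ is closed and contains the $\varphi(\mu_a)$. Hence the commutative group $T$ acts on $A$ and on $\mathfrak a$. Let $R\subseteq\mathrm{End}_K(\mathfrak a)$ be the commutative $K$-algebra generated by the image of $T$.

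For $a\in F^*$, let $c_a\colon A\to A$ be the conjugation by $\varphi(\mu_a)$, and let $c_0$ be the constant map with value $e$. The identity $c_{a+a'}(x)=c_a(x)c_{a'}(x)$ holds when $x=\varphi(\tau_b)$, hence for all $x\in A$. Taking differentials at $e$, we obtain a ring homomorphism $F\to R$, $a\mapsto d_ec_a$.

Fix a non-zero $v\in\mathfrak a$ and a maximal ideal $\mathfrak m$ of $R$ containing the annihilator of $v$. Put $K'=R/\mathfrak m$, and let $\iota$ and $\chi$ be induced by $F\to R$ and $T\to R^*$. Then $(1)$ holds.

The $K$-linear map $Rv\to K'$, $rv\mapsto r+\mathfrak m$, sends $\Ad(t)v$ to $\chi(t)$. By \S\ref{SubSec:Neutral}, the functions $\chi\circ\gamma$ and $\chi\circ\gamma^{-1}$ therefore belong to $\OO(Z)\otimes_K B$, for some finitely generated subalgebra $B\subseteq K'$. So $\chi\circ\gamma$ is an invertible function on $Z\times\mathrm{Spec}\,B$. By \S\ref{SubSec:Units}, it equals $u\otimes b$ with $u\in\OO(Z)^*$ and $b\in B^*$. Evaluating at a point of $\gamma^{-1}(e)$ gives $b\in K^*$, which proves $(2)$.
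\end{proof}

\begin{corollary}\label{Cor:Orbit}
In the situation of Proposition~$\ref{Prop:Character}$, let $a\in F^*$ be such that $\varphi(\mu_a)\in T^\circ$. Then the $\Delta$-orbit of $a$ generates a finitely generated subgroup of $F^*$.
\end{corollary}

\begin{proof}
Choose an irreducible closed subvariety $Z\subseteq T$ containing $e$ and $\varphi(\mu_a)$. By \S\ref{SubSec:Units}, the group $E=\{u\in\OO(Z)^*\mid u(e)=1\}$ is finitely generated.

For $\sigma\in\Delta$, the element $\varphi(\sigma)$ normalises $T$. By Proposition~\ref{Prop:Character}, the function $z\mapsto\chi(\varphi(\sigma)z\varphi(\sigma)^{-1})$ on $Z$ belongs to $E$. Its value at $\varphi(\mu_a)$ is $\iota(\sigma(a))$. So $\iota$ embeds the group generated by the orbit into the image of $E$ under evaluation at $\varphi(\mu_a)$, which is a finitely generated abelian group.
\end{proof}

\subsection{The Cremona groups}

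\begin{proof}[Proof of Theorem~$\ref{ThmCremona}$]
We take $F=\k(x_1,\dots,x_{n-1})$ and $y=x_n$, and let $\Delta$ consist of the translations $x_1\mapsto x_1+c$, $c\in\k$.

There is an infinite set $\Sigma\subseteq\k$ such that the elements $\varphi(\tau_c)$ and $\varphi(\mu_{x_1-c})$, $c\in\Sigma$, form a bounded set. If $\k$ is uncountable, this is the pigeonhole principle. Under the other assumption we can take $\Sigma=\k$, because $\mu_{x_1-c}$ is conjugate to $\mu_{x_1}$ by an element of $\Delta\subseteq\PGL(n+1,\k)$.

Suppose that $\varphi(\tau_1)\neq e$, so that Proposition~\ref{Prop:Character} applies. A bounded subset of $T$ meets finitely many cosets of $T^\circ$. Hence there are $c\ne c'$ in $\Sigma$ such that $a=(x_1-c)/(x_1-c')$ satisfies $\varphi(\mu_a)\in T^\circ$. The translates of $a$ have infinitely many distinct zeros, so they do not lie in a finitely generated subgroup of $F^*$. This contradicts Corollary~\ref{Cor:Orbit}.

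The kernel of $\varphi$ thus contains $\tau_1$, and hence the simple group $\PSL(n+1,\k)$. For $c\in\k^*$, the map $s=(cx_1,x_2,\dots,x_{n-1},c^{-1}x_n)$ lies in $\PSL(n+1,\k)$, and $s\mu_{x_1}s^{-1}\mu_{x_1}^{-1}=\mu_{1/c}$. So the kernel contains all $\mu_c$, $c\in\k^*$. Together with $\PSL(n+1,\k)$, these generate $\PGL(n+1,\k)$.
\end{proof}

\begin{corollary}\label{Cor:Plane}
If $\k$ is uncountable and algebraically closed, every homomorphism from $\Cr_2(\k)$ to an ind-group is trivial. In particular, $\Cr_2(\C)$ has no non-trivial action by automorphisms on a complex affine variety.
\end{corollary}

\begin{proof}
The kernel contains $\PGL(3,\k)$, so it meets the simple group $\PGL(2,\k)$ acting on $x_2$ non-trivially. It thus contains $(x_1,1/x_2)$, its conjugate $(1/x_1,x_2)$, and their product. We conclude by the Noether--Castelnuovo theorem. The automorphism group of an affine variety is an ind-group by \cite[Theorem 5.1.1]{FK}.
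\end{proof}

\subsection{Ruled varieties}

\begin{proof}[Proof of Theorem~$\ref{ThmRuled}$]
Let $\k$ be the ground field. We take $Y$ normal and projective, $F=\k(Y)$ and $\Delta=\Bir(Y)$. As $F$ is uncountable, Proposition~\ref{Prop:Character} applies to every injective homomorphism $\varphi$ from $\Bir(Y\times\p^1)$ to an ind-group.

$(1)$ We first check that the group of the $\mu_a$, $a\in F^*$, is its own centraliser. The subfield of $F(y)$ fixed by the $\mu_c$, $c\in\k^*$, is $F$. So a map $g$ commuting with these preserves $F$ and sends $y$ into $Fy$. In other words, $g=\mu_b\sigma$ with $b\in F^*$ and $\sigma\in\Delta$. If $g$ commutes with every $\mu_a$, then $\sigma$ is trivial.

Assume that $\varphi$ is an isomorphism. Since centralisers are closed, $a\mapsto\varphi(\mu_a)$ is an isomorphism $F^*\to T$, and $\chi$ is injective. As $T$ is uncountable, $T^\circ$ contains an irreducible curve through $e$. On it, $\chi$ is a non-constant regular function, so it omits only finitely many values of $K^*$. Hence $\chi$ induces an isomorphism $T^\circ\to K^*$.

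It follows that $F^*$ has a divisible subgroup of countable index. The elements of this subgroup have neither zeros nor poles, so $F^*/\k^*$ is countable. This is absurd: if $f\in F\setminus\k$, the functions $f-c$, $c\in\k$, are pairwise non-proportional.

$(2)$ Assume that $\Delta$ is infinite and that $\varphi$ is injective. Since $F$ is finitely generated over $\k$, some $f\in F\setminus\k$ has infinitely many distinct conjugates $f_1,f_2,\dots$ under $\Delta$.

A prime divisor along which both $f_i-c$ and $f_j-c$ vanish is a zero of $f_i-f_j$, and it determines $c$. So, for $c\in\k$ outside a countable set, the zero divisors of the $f_i-c$ have pairwise no common component. They are also non-empty. Since $T/T^\circ$ is countable, there are two such values $c\ne c'$ for which $a=(f-c)/(f-c')$ satisfies $\varphi(\mu_a)\in T^\circ$. The conjugates $(f_i-c)/(f_i-c')$ of $a$ vanish along infinitely many prime divisors in total, contradicting Corollary~\ref{Cor:Orbit}.

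Conversely, if $Y$ is not uniruled, every birational transformation of $Y\times\p^1$ preserves the projection to $Y$. So $\Bir(Y\times\p^1)=\PGL(2,F)\rtimes\Delta$. When $\Delta$ is finite, this group is linear over $F$, hence embeds into an algebraic group over $\overline F$.
\end{proof}

\begin{remark}
If a surface $S$ is not ruled, $\Bir(S)$ is the automorphism group of its minimal model, which is an ind-group. So, over an uncountable algebraically closed field, the group $\Bir(S)$ of a surface embeds into an ind-group if and only if $S$ is not birational to $C\times\p^1$ with $C$ of genus $0$ or $1$.
\end{remark}

\section{One-parameter subgroups of ind-groups}\label{Sec:OnePar}

In this section $K$ has characteristic zero, and $G$ is an ind-group over $K$. A \emph{one-parameter subgroup} is a morphism $\Ga\to G$ or $\Gm\to G$ which is a group homomorphism.

\subsection{Logarithmic derivatives}

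Let $\gamma\colon Z\to G$ be a morphism from a smooth irreducible variety. The morphism $(p,q)\mapsto\gamma(p)^{-1}\gamma(q)$ sends the diagonal of $Z\times Z$ to $e$. Its differential with respect to $q$, along the diagonal, is a regular $1$-form $\omega_\gamma=\gamma^{-1}d\gamma$ on $Z$ with values in a finite-dimensional subspace of $\g$. At each point, $\omega_\gamma$ and $d\gamma$ have the same rank. For two morphisms $\gamma,\delta\colon Z\to G$, we have
\begin{equation}\label{Eq:Product}
\omega_{\gamma\delta}=\Ad(\delta)^{-1}\omega_\gamma+\omega_\delta .
\end{equation}

The following facts are elementary. For $(4)$, compare \cite[Theorem B]{CRX}; see also \cite{PZ} for related uses of these forms.

\begin{lemma}\label{Lem:Basic}
The following hold.
\begin{enumerate}
\item If $\omega_\gamma=\omega_\delta$, then $\gamma\delta^{-1}$ is constant.
\item Every morphism $\p^1\to G$ is constant.
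\item An element $g\in G$ centralises $G^\circ$ if and only if $\Ad(g)$ is trivial.
\item If $G$ is commutative, then $G^\circ$ is divisible.
\item For $\ell\geq 1$, the point $e$ is isolated in $\{x\in G_d\mid x^\ell=e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ By \eqref{Eq:Product}, the form of $\gamma\delta^{-1}$ is zero, hence so is its differential.

$(2)$ There is no non-zero regular $1$-form on $\p^1$.

$(3)$ Assume that $\Ad(g)$ is trivial, and let $\gamma$ be a based curve. Then $\gamma$ and $g\gamma g^{-1}$ have the same form and agree at a point, so they are equal. The converse holds because $\g$ is the tangent space of $G^\circ$.

$(4)$ Let $\gamma\colon C\to G$ be a based curve, and let $\omega_\gamma$ take its values in the finite-dimensional space $V$. By \eqref{Eq:Product}, the form of the morphism
\[
C^{2r}\to G,\qquad (p_i,q_i)_{1\le i\le r}\mapsto\prod_i\gamma(p_i)\gamma(q_i)^{-1},
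\]
also takes its values in $V$. The closure $Z_r$ of its image is therefore irreducible of dimension at most $\dim V$. The increasing sequence $(Z_r)$ stabilises at a connected commutative algebraic group containing $\gamma(C)$, and such a group is divisible.

$(5)$ The differential at $e$ of $x\mapsto x^\ell$ is the multiplication by $\ell$, which is injective.
\end{proof}

\subsection{Poles of curves}

For the automorphism group of an affine variety, the next lemma is essentially the pole lemma of Perepechko \cite[\S 3]{Per}. His proof uses the action on the coordinate ring, which is not available here.

\begin{lemma}\label{Lem:Pole}
Let $C$ be a smooth irreducible curve, let $z$ be a local parameter at $o\in C$, and let $\gamma\colon C\setminus\{o\}\to G$ be a morphism. Write $\omega_\gamma=\xi\,dz$. Let $N\ge0$ be the least integer such that $z^N\xi$ is regular at $o$, and put $v=(z^N\xi)(o)\in\g$.
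\begin{enumerate}
\item If $N=0$, then $\gamma$ extends to a morphism $C\to G$.
\item If $N=1$, there is a one-parameter subgroup $\lambda\colon\Gm\to G$ with $\omega_\lambda=v\,dt/t$.
\item If $N\ge2$, there is a one-parameter subgroup $u\colon\Ga\to G$ with $\omega_u=v\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $C$, we assume that $z\colon C\to\A^1$ is \'etale and vanishes only at $o$. Let $S$ be the connected component through $s_0=(o,o,0)$ of
\[
\{(p,q,t)\in C\times C\times\A^1\mid z(q)=z(p)+t\,z(p)^N\}.
\]
The projection $(p,t)\colon S\to C\times\A^1$ is \'etale, so $S$ is a smooth surface. Let $\partial$ be the vector field on $S$ lifting $\partial/\partial t$. Near $s_0$, the curve $D=\{(p,p,0)\}\simeq C$ is defined by $t=0$.

Consider the rational map $g=\gamma(p)^{-1}\gamma(q)$ from $S$ to some $G_d$. It is regular along $D\setminus\{s_0\}$, with value $e$. We have $\omega_g(\partial)=z(p)^N\xi(q)$, which for $N\ge1$ reads
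\begin{equation}\label{Eq:Eta}
\omega_g(\partial)=\bigl(1+t\,z(p)^{N-1}\bigr)^{-N}(z^N\xi)(q).
\end{equation}
In all cases, $\omega_g(\partial)=\sum_i\eta_iv_i$ is a finite sum with $v_i\in\g$ and $\eta_i\in\OO_{S,s_0}$.

\emph{We claim that $g$ is regular at $s_0$.} The ring $\OO=\varprojlim_m\OO_{G_m,e}$ surjects onto $\OO_{G_d,e}$. Each $w\in\g$ defines a left-invariant derivation $\tilde w$ of $\OO$, where $(\tilde wf)(x)$ is the derivative along $w$ of $y\mapsto f(xy)$ at $y=e$. For $f\in\OO$, the rational function $f\circ g$ is regular at the generic point of $D$, and its restriction to $D$ is the constant $f(e)$. The chain rule gives
\[
\partial(f\circ g)=\sum_i\eta_i\cdot(\tilde v_if)\circ g .
\]
By induction, each $\partial^j(f\circ g)$ is an $\OO_{S,s_0}$-linear combination of functions $f'\circ g$ with $f'\in\OO$. Its restriction to $D$ therefore belongs to $\OO_{C,o}$.

This shows that the Taylor expansion of $f\circ g$ in $K(C)[[t]]$ lies in $\OO_{C,o}[[t]]$. The latter ring is the $t$-adic completion of $\OO_{S,s_0}$, hence is faithfully flat over it. Write $f\circ g=a/b$ with $a,b\in\OO_{S,s_0}$ and $b|_D\neq0$. Then $b$ divides $a$ in the completion, hence in $\OO_{S,s_0}$. So $f\circ g\in\OO_{S,s_0}$ for all $f\in\OO$. This proves the claim, and we have $g(s_0)=e$.

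If $N=0$, then $S\simeq C\times C$. For general $p$, the formula $\gamma(q)=\gamma(p)g(p,q)$ extends $\gamma$ to $q=o$.

If $N\ge1$, the line $\{(o,o,t)\}$ lies in $S$ and is tangent to $\partial$. The restriction of $g$ to it is a rational map $u\colon\A^1\dasharrow G$ with $u(0)=e$. By \eqref{Eq:Eta}, $\omega_u=v\,dt$ if $N\ge2$, and $\omega_u=v\,dt/(1+t)$ if $N=1$. Let $H$ be $\Ga$ in the first case, and $\Gm$ with coordinate $1+t$ in the second. Then $\omega_u$ is an invariant form on $H$.

By Lemma~\ref{Lem:Basic}$(1)$, for each $h\in H$ there is a unique $c(h)\in G$ such that $u(hx)=c(h)u(x)$ for general $x\in H$. The map $c\colon H\to G$ is a group homomorphism. It agrees with $u$ wherever $u$ is defined, so by translation it is a morphism. It is the required one-parameter subgroup.
\end{proof}

\subsection{Two commutation criteria}

The second step of the next proof, in which poles are cancelled by central elements, is modelled on \cite[\S\S 3--4]{Per}.

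\begin{proposition}\label{Prop:Commutative}
If every one-parameter subgroup $\Ga\to G$ centralises $G^\circ$, then $G^\circ$ is commutative.
\end{proposition}

\begin{proof}
Let $\gamma\colon C\to G$ be a based curve.

$a)$ We show that every one-parameter subgroup $\lambda\colon\Gm\to G$ commutes with $\gamma$. By \S\ref{SubSec:Neutral}, we have $\g=\bigoplus_{i\in\Z}\g_i$, where $\Ad(\lambda(t))$ acts on $\g_i$ by $t^i$. Write $\omega_\gamma=\sum_i\omega_i$ accordingly. If $\omega_\gamma=\omega_0$, then $\lambda(t)\gamma\lambda(t)^{-1}=\gamma$ by Lemma~\ref{Lem:Basic}$(1)$.

Otherwise, replacing $\lambda$ by $\lambda^{-1}$ if necessary, the least $j$ with $\omega_j\ne0$ is negative. Choose a point $o\in C$ where $\omega_j$ does not vanish, and a local parameter $z$ at $o$. By \eqref{Eq:Product}, the form of $\gamma\cdot\lambda(z^2)^{-1}$ is the sum of $\sum_iz^{2i}\omega_i$ and of a form with at most a simple pole at $o$. It thus has a pole of order $-2j\ge2$, with leading coefficient $v\in\g_j\setminus\{0\}$.

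Lemma~\ref{Lem:Pole} gives $u\colon\Ga\to G$ with $\omega_u=v\,dt$. By assumption, $u$ commutes with $\lambda(\Gm)\subseteq G^\circ$. This forces $v\in\g_0$, a contradiction.

As $\gamma$ is arbitrary, all one-parameter subgroups lie in the centre of $G^\circ$.

$b)$ Let $o$ be a point of the smooth completion $\overline C$ of $C$, with local parameter $z$. Suppose that $\omega_\gamma$ has a pole of order $N\geq1$ at $o$. With the notation of Lemma~\ref{Lem:Pole}, put
\[
\zeta=\lambda(z)^{-1}\ \text{ if }N=1,\qquad \zeta=u\bigl(z^{1-N}/(N-1)\bigr)\ \text{ if }N\ge2 .
\]
Then $\omega_\zeta=-vz^{-N}dz$. Since $\zeta$ is central in $G^\circ$, we have $\omega_{\gamma\zeta}=\omega_\gamma+\omega_\zeta$, and this form has a pole of order less than $N$.

Repeating the process, and using Lemma~\ref{Lem:Pole}$(1)$ at the end, we find a rational map $\zeta$ from $\overline C$ to the centre of $G^\circ$ such that $\gamma\zeta$ is regular at $o$. For $w\in\g$, the map $\Ad(\gamma)w=\Ad(\gamma\zeta)w$ is then regular at $o$.

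As $o$ is arbitrary, $\Ad(\gamma)w$ is a morphism from $\overline C$ to a finite-dimensional vector space. It is thus constant, equal to $w$. Hence $\Ad$ is trivial on $G^\circ$, and we conclude by Lemma~\ref{Lem:Basic}$(3)$.
\end{proof}

The second criterion is an analogue of Thompson's $A\times B$ lemma for finite groups.

\begin{proposition}\label{Prop:AxB}
Let $U$ be the image of a one-parameter subgroup $\Ga\to G$. Let $g\in G$ be an element of finite order which commutes with the centraliser of $U$. Then $g$ centralises $G^\circ$.
\end{proposition}

\begin{proof}
Let $\ell$ be the order of $g$, and let $Z\subseteq G$ be an irreducible closed subvariety containing $e$. Let $W$ be the closure of
\[
\{(uz)g(uz)^{-1}\mid u\in U,\ z\in Z\}.
\]
It is an irreducible variety containing $g$, on which $\Ga$ acts by conjugation, and $x^\ell=e$ for all $x\in W$. We must prove that $W=\{g\}$.

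The point $g$ is fixed by $\Ga$, because $U$ lies in its own centraliser. Any fixed point $x\in W$ centralises $U$, hence commutes with $g$, so $(xg^{-1})^\ell=e$. By Lemma~\ref{Lem:Basic}$(5)$, $g$ is an isolated fixed point of $W$.

The action lifts to the normalisation $W'$ of $W$, and a point $w\in W'$ above $g$ is again an isolated fixed point. By Sumihiro's theorem \cite{Sum}, the normal variety $W'$ is an invariant open subset of a complete irreducible $\Ga$-variety $\overline W$. By Horrocks' theorem \cite{Hor}, the fixed locus of $\Ga$ on a connected complete variety is connected. So $w$ is the only fixed point of $\overline W$.

Suppose that $W'$ has a point other than $w$. Its orbit map extends to a non-constant morphism $\p^1\to\overline W$, which sends $\infty$ to a fixed point, that is, to $w$. The image then lies in $W'$. We get a non-constant morphism $\p^1\to W\subseteq G$, contradicting Lemma~\ref{Lem:Basic}$(2)$.
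\end{proof}

\section{Arbitrary varieties, and the proof of Theorem~\ref{ThmAll}}\label{Sec:All}

From now on, $\k$ is an uncountable algebraically closed field of characteristic zero, and $X$ is an irreducible $\k$-variety.

\subsection{\boldmath The Zariski topology of $\Bir(X)$}\label{SubSec:Zariski}

The Zariski topology of $\Bir(X)$ is the finest one for which all algebraic families $V\to\Bir(X)$ are continuous \cite{Dem}. An \emph{algebraic subgroup} is the image of an algebraic group under a family which is a homomorphism. We denote by $M^0$ the neutral component of a Zariski-closed subgroup $M$, and keep the symbol $G^\circ$ for ind-groups.

We use the following results of \cite[Proposition 2.1, Corollaries 4.11--4.13 and 5.12, Theorem 1.3]{RUSa}; see also \cite[\S 2.1]{RUSb}.
\begin{enumerate}
\item[(a)] Points, centralisers and algebraic subgroups are closed.
\item[(b)] If $M$ is a closed subgroup, then $M^0$ is closed and has countable index in $M$. It is an increasing union of images of families parametrised by irreducible varieties.
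\item[(c)] A closed connected subgroup $A$ of finite dimension is an algebraic group. The families parametrised by algebraic groups which are homomorphisms into $A$ are exactly the homomorphisms of algebraic groups to $A$.
\end{enumerate}
An irreducible $\k$-variety is not a countable union of proper closed subsets. So (b) implies:
\begin{enumerate}
\item[(d)] If $A$ is a closed subgroup of countable index in $\Bir(X)$, then $\Bir(X)^0\subseteq A$.
\end{enumerate}

\subsection{Commutative subgroups}

\begin{lemma}\label{Lem:Torsor}
Let $H\subseteq\Bir(X)$ be a closed connected commutative subgroup, and let $L=\k(X)^H$. Then $L$ is algebraically closed in $\k(X)$. Moreover, there exist a connected commutative algebraic group $\HH$ over $L$ and an $\HH$-torsor $P$ with function field $\k(X)$, such that $\HH(L)$ is the centraliser of $H$ in $\Aut_L(\k(X))$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.3]{RUSb}, $L$ is algebraically closed in $\k(X)$. Hence $E=\k(X)\otimes_L\overline L$ is the function field of an irreducible variety $X'$ over $\overline L$. By \cite[\S2.1 and Corollary 3.11]{RUSb}, the closure $\overline H$ of $H$ in $\Bir(X')$ is a connected algebraic subgroup, equal to its own centraliser, and $E^{\overline H}=\overline L$. In particular, $\overline H$ is commutative and is the centraliser of $H$.

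By Weil's regularisation theorem \cite{Wei}, we may assume that $\overline H$ acts regularly on $X'$. It has a dense orbit $\overline P$, which is a torsor because the action is faithful and $\overline H$ is commutative.

The group $\mathrm{Gal}(\overline L/L)$ acts continuously on $E$ and commutes with $H$, so it normalises $\overline H$. It thus acts on $\overline P$ by semilinear birational maps whose domains of definition are stable under $\overline H$. These maps are therefore semilinear automorphisms. Using the orbit maps $\overline H\simeq\overline P$, we see that the induced action on $\overline H$ is also by semilinear automorphisms, compatible with the action of $\overline H$ on $\overline P$.

Both varieties are quasi-projective, so they descend to a group $\HH$ and a torsor $P$ over $L$. Taking Galois invariants in $E$ and in $\overline H$ gives the remaining assertions.
\end{proof}

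\begin{lemma}\label{Lem:Torus}
Let $L\ne\k$ be a finitely generated extension of $\k$. Let $\HH$ be an algebraic group over $L$ which is a commutative extension of an abelian variety $\mathcal A$ by a non-trivial torus $\mathcal T$. If an abelian group $M$ contains $\HH(L)$ as a subgroup of countable index, then $M$ has no divisible subgroup of countable index.
\end{lemma}

\begin{proof}
Let $L'/L$ be a finite Galois extension splitting $\mathcal T$, and let $N$ be the lattice of cocharacters of $\mathcal T_{L'}$. Choose a smooth $\k$-variety $B$ with function field $L'$, over which $\HH_{L'}$ spreads out to an extension of an abelian scheme by a split torus.

Let $D\subseteq B$ be a prime divisor, with local ring $\OO_D$. We have $\mathcal A(\OO_D)=\mathcal A(L')$. The map $\HH(\OO_D)\to\mathcal A(\OO_D)$ is onto, since torsors under a split torus over a local ring are trivial. Hence
\[
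\HH(L')/\HH(\OO_D)\simeq\mathcal T(L')/\mathcal T(\OO_D)\simeq N .
\]
We obtain homomorphisms $v_D\colon\HH(L')\to N$ with $v_D(\lambda(f))=\mathrm{ord}_D(f)\,\lambda$ for $\lambda\in N$ and $f\in L'^*$. Each element of $\HH(L')$ is killed by all but finitely many $v_D$.

\emph{Uncountably many $v_D$ are non-zero on $\HH(L)$.} To see this, fix a non-zero $\lambda\in N$, and $f\in L'\setminus\k$ with $L'=L(f)$. For $c\in\k$, the element
\[
t_c=\prod_{\sigma\in\mathrm{Gal}(L'/L)}({}^\sigma\!\lambda)(\sigma(f)-c)
\]
belongs to $\mathcal T(L)$. For all but finitely many $c$, the function $f-c$ vanishes along a prime divisor $D_c$ which is neither a zero nor a pole of any $\sigma(f)-f$, $\sigma\neq1$. Then $\sigma(f)-c$ is a unit along $D_c$ for $\sigma\ne1$, so $v_{D_c}(t_c)\ne0$. The divisors $D_c$ are pairwise distinct, which proves the assertion.

Since $\Q$-vector spaces are injective $\Z$-modules, we can extend $(v_D)_D$ from $\HH(L)$ to a homomorphism $M\to\bigoplus_DN\otimes\Q$. Suppose that $M'\subseteq M$ is divisible and of countable index. Choose a countable set $\Sigma\subseteq M$ meeting every coset of $\HH(L)$ and every coset of $M'$.

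All but countably many $v_D$ vanish on $\Sigma$. Such a $v_D$ maps $M=\Sigma+\HH(L)$ into the lattice $N$, so it kills $M'$. It therefore kills $M=\Sigma+M'$. This contradicts the previous paragraph's assertion that uncountably many $v_D$ are non-zero on $\HH(L)$.
\end{proof}

\begin{proposition}\label{Prop:Abelian}
Assume that $X$ is not ruled, and that $\Bir(X)$ is isomorphic to an ind-group $G$ over a field of characteristic zero. Let $S\subseteq\Bir(X)$ be a commutative subgroup. Then there is an algebraic subgroup $A\subseteq\Bir(X)$, which is an abelian variety, such that $S\cap A$ has countable index in $S$.
\end{proposition}

\begin{proof}
We identify $\Bir(X)$ with $G$. The double centraliser of a commutative subgroup contains it and is commutative. Being a centraliser, it is closed both in the Zariski topology and in $G$.

Consider the Zariski-closed commutative subgroups $M$ such that $S\cap M$ has countable index in $S$. The double centraliser of $S$ is one of them. Choose $M$ so that $L=\k(X)^{M^0}$ has the least possible transcendence degree. Lemma~\ref{Lem:Torsor}, applied to $M^0$, gives $\HH$ and $P$ with $M^0\subseteq\HH(L)\subseteq\Bir(X)$. In particular, $S\cap\HH(L)$ has countable index in $S$.

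Let $M_1$ be the double centraliser of $\HH(L)$. It is one of the subgroups under consideration, and $M^0\subseteq M_1^0$. The field of invariants of $M_1^0$ is contained in $L$ and is algebraically closed in $\k(X)$. By minimality, it is equal to $L$. So $M_1^0$ fixes $L$ and commutes with $M^0$, which gives $M_1^0\subseteq\HH(L)$.

Thus $\HH(L)$ has countable index in $M_1$. On the other hand, $M_1$ is a commutative closed subgroup of $G$. By Lemma~\ref{Lem:Basic}$(4)$, it has a divisible subgroup of countable index.

The group $\HH$ has no subgroup isomorphic over $L$ to $\Ga$ or $\Gm$. Indeed, the quotient map from $P$ by such a subgroup would be a generically trivial torsor, and $X$ would be ruled. Since $L$ has characteristic zero, Chevalley's theorem then shows that $\HH$ is an extension of an abelian variety by a torus, and that the torus is trivial if $L=\k$. If $L\neq\k$, the torus is trivial by Lemma~\ref{Lem:Torus}, applied to $M_1$. So $\HH$ is an abelian variety.

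By the Lang--N\'eron theorem (see \cite{Con}), there are an abelian variety $A'$ over $\k$ and a homomorphism $A'_L\to\HH$ such that the cokernel of $A'(\k)\to\HH(L)$ is finitely generated. The action of $A'_L$ on $P$ is a rational action of $A'$ on $X$. Its image $A\subseteq\Bir(X)$ is an abelian variety which has countable index in $\HH(L)$, so $S\cap A$ has countable index in $S$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~$\ref{ThmAll}$]
The implication $(3)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$. The algebraic group $\Bir(X)^0$ is normal and has countable index. Conjugation by an element of $\Bir(X)$ preserves families, so it is an automorphism of this algebraic group, by \S\ref{SubSec:Zariski}(c). The finite unions of cosets therefore make $\Bir(X)$ an ind-group over $\k$.

$(1)\Rightarrow(3)$. We identify $\Bir(X)$ with an ind-group $G$ over $K$, and assume that $X$ is not a rational curve. By Theorem~\ref{ThmRuled}$(1)$, $X$ is not ruled. If $\Bir(X)$ is countable, then $\Bir(X)^0$ is trivial by \S\ref{SubSec:Zariski}(d). We may thus assume that $G$, and hence $K$, is uncountable.

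Let $Z$ be the centraliser of $G^\circ$, and let $U$ be the image of a one-parameter subgroup $\Ga\to G$. We show that $U\subseteq Z$.

Proposition~\ref{Prop:Abelian} gives an abelian variety $A\subseteq\Bir(X)$ such that $U\cap A$ has countable index in $U$. Replacing $A$ by the neutral component of the Zariski closure of $U\cap A$, we may assume that $U\cap A$ is dense in $A$. Centralisers are Zariski-closed, so every element which commutes with $U$ commutes with $A$.

By Proposition~\ref{Prop:AxB}, every torsion element of $A$ lies in $Z$. These elements are dense in $A$, and $Z$ is Zariski-closed, so $A\subseteq Z$. But $Z$ is also closed in $G$. Its preimage in $\Ga$ is thus a closed subgroup of countable index, which is the whole of $\Ga$ because $K$ is uncountable. Hence $U\subseteq Z$.

Proposition~\ref{Prop:Commutative} now shows that $G^\circ$ is commutative. It has countable index in $G$, so Proposition~\ref{Prop:Abelian}, applied to $S=G^\circ$, gives an abelian variety $A$ of countable index in $\Bir(X)$. Since $A$ is closed and connected, $\Bir(X)^0=A$ by \S\ref{SubSec:Zariski}(d).
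\end{proof}

\begin{corollary}
Let $X$ be a smooth projective $\k$-variety of dimension $\ge2$ with $H^1(X,\OO_X)=0$, for instance a rationally connected one. Then $\Bir(X)$ is isomorphic to an ind-group over $\k$ if and only if it is countable.
\end{corollary}

\begin{proof}
By the Nishi--Matsumura theorem, an abelian variety acting faithfully on a smooth model of $X$ maps with finite kernel to the Albanese variety of $X$, which is trivial. So condition $(3)$ of Theorem~\ref{ThmAll} means that $\Bir(X)^0$ is trivial, that is, that $\Bir(X)$ is countable.
\end{proof}

\begin{remark}\label{Rem:Charp}
Theorem~\ref{ThmAll} fails over countable fields, where every $\Bir(X)$ is an ind-group of dimension $0$.

In characteristic $p>0$, ruled varieties are covered by Theorem~\ref{ThmRuled}. For the others, Section~\ref{Sec:OnePar} no longer applies, and a new phenomenon appears: the group $\HH$ of Lemma~\ref{Lem:Torsor} could be a non-split unipotent group. Then $\HH(L)$ may have infinite dimension and be abstractly isomorphic to the additive group of $\k$. We do not know whether such a group can have countable index in $\Bir(X)$.
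\end{remark}

\end{document}
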